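\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\title{The largest triangulations of combinatorial $d$-cubes\\ have $2^{\Theta(d^2)}$ simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{rem}[Th]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Td}{T_{\rm def}}
\newenvironment{pf}{\noindent{\bf Proof. }}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
A triangulation of the unit $d$-cube without additional vertices has at most $d!$ simplices. De Loera, Santos and Takeuchi found polytopes combinatorially equivalent to the cube that have triangulations with $c^d d!$ simplices, where $c>1$, and asked how fast the maximum grows. We show that it grows like $2^{\Theta(d^2)}$, both for triangulations and for dissections. Every Klee--Minty cube, however close to the unit cube, has a triangulation with $2^{d^2/4-O(d)}$ simplices. For iterated deformed products of intervals we also find the constant in the exponent: their largest triangulations have $2^{(3/8+o(1))d^2}$ simplices.
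\end{abstract}
{\small{\bf Keywords:} triangulation, dissection, combinatorial cube, Klee--Minty cube, deformed product, regular triangulation, Gr\"unbaum--Kalai--Sarkaria inequality.\\[1mm]
{\bf Mathematics Subject Classification:} 52B05, 52B11, 05E45.}

\section{Introduction}
A dissection of a convex $d$-polytope $Q$ is a collection of $d$-simplices with disjoint interiors and union $Q$, all of whose vertices are vertices of $Q$. It is a triangulation if the simplices meet face-to-face, and its size is the number of its simplices. For the unit cube $[0,1]^d$ the largest size is $d!$. Indeed, each simplex has volume at least $1/d!$, and the standard triangulation attains this bound.

The volume argument fails for a combinatorial cube, that is, for a polytope that only has the face lattice of $[0,1]^d$. Write $T(d)$ and $D(d)$ for the largest size of a triangulation and of a dissection of any combinatorial $d$-cube. De Loera, Santos and Takeuchi \cite[Section 4]{DST} raised the question of how these maxima grow with $d$. They triangulated the Klee--Minty cubes of dimensions three and four with $7$ and $38$ simplices. A product construction of Haiman \cite{Hai} then gave them
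\begin{equation}\label{old}
T(d)\geq c^d\,d! \quad\mbox{for some $c>1$ and all $d\geq 3$},
\end{equation}
with $c=(38/24)^{1/4}\approx 1.122$ when $d$ is divisible by four. We know of no later improvement. The upper bound that holds for all polytopes with $2^d$ vertices is $2^{O(d^2)}$. Thus the known bounds placed $\log T(d)$ and $\log D(d)$ between the orders $d\log d$ and $d^2$.

We will show that $d^2$ is the right order. Our examples are deformed cubes, in which each coordinate varies between two affine functions of the preceding coordinates; see Definition \ref{def}. The Klee--Minty cubes \cite{KM} belong to this class. Write $\Td(d)$ for the largest size of a triangulation of a deformed $d$-cube.\\[2mm]
{\bf Summary of the main results.} {\sl As $d\to\infty$,
\begin{equation}\label{main1}
2^{\frac38d^2-O(d^{3/2})}\;\leq\;\Td(d)\;\leq\; T(d)\;\leq\; D(d)\;\leq\; 2^{\frac12d(d+1)+1}.
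\end{equation}
In particular, $\log T(d)$ and $\log D(d)$ are of order $d^2$. For deformed cubes the constant $3/8$ is optimal, since
\begin{equation}\label{main2}
\Td(d)\;\leq\;(d+1)!\,(d+2)!\;2^{\frac38(d+1)^2}.
\end{equation}
Moreover, every Klee--Minty cube of dimension $d\geq2$ has a triangulation of size at least $2^{\lfloor (d-1)^2/4\rfloor-d}$. The triangulations that give the lower bounds are regular.}\\[2mm]
Table 1 compares the four classes of cubes. For arbitrary combinatorial cubes we determine the order of the exponent but not its leading constant, which remains between $3/8$ and $1/2$.
\[
\begin{array}{|l||c|c|}
\hline
\mbox{class} & \mbox{lower bound} & \mbox{upper bound}\\
\hline\hline
\mbox{unit cube} & d\log_2 d & d\log_2 d\\
\hline
\mbox{Klee--Minty cubes} & d^2/4 & 3d^2/8\\
\hline
\mbox{deformed cubes} & 3d^2/8 & 3d^2/8\\
\hline
\mbox{combinatorial cubes} & 3d^2/8 & d^2/2\\
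\hline
\end{array}
\]
\begin{center}
{\bf Table 1.} Leading term of $\log_2$ of the largest size of a triangulation.
\end{center}

\subsection{Related topics}
The smallest triangulations of the unit cube have received much more attention than the largest ones; see for instance \cite{Gla,Hai,OS}. For large triangulations in fixed dimension, see \cite{Bra}, and \cite{DST} for prisms with triangulations of quadratic size. Large triangulations also matter in computation, because they slow down convex hull algorithms that construct one along the way \cite{ABS,Jos}. Deformed products were introduced by Amenta and Ziegler \cite{AZ} as a common description of the bad examples for the simplex method. For background on triangulations we refer to \cite{DRS}.

\subsection{Outline of this paper}
Section \ref{s2} contains the general upper bound in (\ref{main1}), the definition of deformed cubes, and a criterion for the existence of a large triangulation. In Section \ref{s3} we apply this criterion, first to the Klee--Minty cubes and then to a cube built to attain the constant $3/8$. Section \ref{s4} proves (\ref{main2}). Its proof uses Adiprasito's theorem on the Gr\"unbaum--Kalai--Sarkaria inequality \cite{Adi}. The proof of (\ref{main1}) is elementary and does not depend on that theorem.

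\section{Cubes and their triangulations}\label{s2}

\subsection{Dissections in general}
The following bound is a crude form of the upper bound theorem. It is proved by the up-or-down count familiar from McMullen's proof \cite{McM}, and we include the argument because it applies to dissections as well as to triangulations.

\begin{Le}\label{ubt}{\sl A dissection of a $d$-polytope with $n$ vertices has size at most $2n^{\lfloor (d+1)/2\rfloor}$.}
\end{Le}
\begin{pf}
Choose a vector $u$ that is not parallel to any facet of any simplex of the dissection. The derivatives along $u$ of the barycentric coordinates of such a simplex $S$ are nonzero and sum to zero. Their signs split the vertices of $S$ into two nonempty sets $S^-$ and $S^+$.

If $c$ is the barycenter of $S^-$, then all barycentric coordinates of $c+\delta u$ are positive for small $\delta>0$. Since the simplices have disjoint interiors, the set $S^-$ determines $S$. The same argument with $-u$ shows that $S^+$ determines $S$. One of the two sets has at most $s=\lfloor(d+1)/2\rfloor$ elements, and there are at most $n^s$ nonempty sets of at most $s$ vertices.
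\end{pf}

For $n=2^d$ this is the last inequality in (\ref{main1}).

\subsection{Deformed cubes}
\begin{Def}\label{def}{\rm Let $Q_0=\RR^0$, and for $i=1,\dots,d$ let
\[ Q_i=\{(x,x_i)\in Q_{i-1}\times\RR \;|\; \ell_i(x)\leq x_i\leq u_i(x)\}, \]
where $\ell_i$ and $u_i$ are affine functions with $\ell_i<u_i$ on $Q_{i-1}$. We call $Q_d$ a deformed cube.}
\end{Def}
These are the iterated deformed products of intervals \cite{AZ}. The polytope $Q_i$ is the part of the cylinder over $Q_{i-1}$ between two graphs that do not meet. It is therefore combinatorially a prism over $Q_{i-1}$, and $Q_d$ is a combinatorial cube.

We identify the vertices of $Q_d$ with the words $v\in\{0,1\}^d$. The coordinates of $v$ are found one after the other, by putting $x_i=\ell_i$ if the digit $v_i$ is $0$, and $x_i=u_i$ if it is $1$. This gives the following property.

\begin{rem}\label{prefix}{\rm The first $j$ coordinates of a vertex of a deformed cube depend only on its first $j$ digits.}
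\end{rem}

\subsection{Transversals}
Assign a height $\omega(v)$ to each vertex $v$ of a $d$-polytope $Q$. For generic heights, the lower faces of the convex hull of the points $(v,\omega(v))$ project to a triangulation of $Q$, which is called regular. A set of vertices spans a face of this triangulation if there is an affine function that equals $\omega$ on the set and is smaller than $\omega$ at all other vertices.

Let $S_1,\dots,S_k$ be disjoint nonempty sets of vertices of $Q$, with union $W$. A transversal is a set that consists of one element from each $S_i$.

\begin{Def}{\rm A function $\omega:W\to\RR$ exposes a transversal $X$ if $X$ is affinely independent and some affine function $f$ satisfies $f=\omega$ on $X$ and $f<\omega$ on $W\setminus X$.}
\end{Def}

\begin{Le}\label{trans}{\sl If one function $\omega$ exposes all transversals, then $Q$ has a regular triangulation of size at least $2^{-d}\,|S_1|\cdots|S_k|$.}
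\end{Le}
\begin{pf}
Fix a function $f$ for each of the finitely many transversals. Give the vertices outside $W$ a height larger than all values of these functions on $Q$.

Because each transversal is affinely independent, a small change of the heights can be matched by a small change of its function $f$ that preserves the equalities. The strict inequalities then persist. We may therefore assume that the heights are generic, so that every transversal spans a face of one regular triangulation. Each face lies in a $d$-simplex, and a $d$-simplex has $\binom{d+1}{k}\leq 2^d$ faces with $k$ vertices.
\end{pf}

The classical instance of this lemma consists of points on $k$ independent lines, whose join contains every transversal; compare the examples in \cite{Bra,DST}. The vertices of a cube do not lie on a few lines. We will instead find sets $S_i$ of exponential size that imitate such lines.

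\section{Large triangulations}\label{s3}

\subsection{The Klee--Minty cubes}
Let $0<\varepsilon<\frac12$. With the convention $x_0=0$, the Klee--Minty cube is the deformed cube
\[ \varepsilon x_{i-1}\leq x_i\leq 1-\varepsilon x_{i-1},\qquad i=1,\dots,d. \]
All its coordinates lie in $[0,1]$, and it tends to the unit cube as $\varepsilon\to0$.

At a vertex we have $x_j\in[0,\varepsilon]$ if $v_j=0$, and $x_j\in[1-\varepsilon,1]$ if $v_j=1$. Thus $x_j$ determines $v_j$, and then also $x_{j-1}$. By induction, $x_j$ determines all of $v_1,\dots,v_j$.

\begin{Th}\label{km}{\sl For $d\geq2$ and $0<\varepsilon<\frac12$, the Klee--Minty cube has a regular triangulation of size at least $2^{\lfloor(d-1)^2/4\rfloor-d}$.}
\end{Th}
\begin{pf}
Let $k=\lfloor d/2\rfloor$. For $i=1,\dots,k$, put $j=j(i)=d-2k+2i-2$ and
\[ S_i=\{v \;|\; v_{j+1}=v_{j+2}=1,\ \ v_l=0 \mbox{ for all } l>j+2\}. \]
These sets are disjoint, and $|S_i|=2^{j(i)}$. The linear functions
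\[ p_i=x_{j+1}-\varepsilon x_j \quad\mbox{and}\quad q_i=x_{j+2}-\varepsilon x_{j+1} \]
vanish on $S_1,\dots,S_{i-1}$. On $S_i$ they equal $1-2\varepsilon x_j$ and $1-2\varepsilon+2\varepsilon^2x_j$, respectively. Both are positive, and the ratio $\tau=q_i/p_i$ is a strictly increasing function of $x_j$. Hence $\tau$ is injective on $S_i$.

We put $\omega=\rho_i\,p_i\tau^2$ on $S_i$, and choose the numbers $\rho_i>0$ inductively. Suppose that $\omega$ exposes every transversal $X$ of $S_1,\dots,S_{i-1}$, by means of a function $f=f_X$. For $i=1$ we take $X=\emptyset$ and $f=0$. Given $w\in S_i$, define the affine function
\[ f'=f+\rho_i\big(2\tau(w)\,q_i-\tau(w)^2p_i\big)-\frac{f(w)}{p_i(w)}\,p_i. \]
It agrees with $f$ on $S_1,\dots,S_{i-1}$. For $v\in S_i$ we find
\[ \omega(v)-f'(v)=p_i(v)\left(\rho_i\big(\tau(v)-\tau(w)\big)^2-\frac{f(v)}{p_i(v)}+\frac{f(w)}{p_i(w)}\right). \]
This vanishes at $v=w$. If $\rho_i$ is large enough, it is positive for all of the finitely many choices of $X$ and $v\neq w$. The set $X\cup\{w\}$ is affinely independent, because $p_i$ vanishes on $X$ but not at $w$. Thus $\omega$ exposes all transversals of $S_1,\dots,S_i$.

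Finally, $j(1)+\dots+j(k)=k(d-k-1)=\lfloor(d-1)^2/4\rfloor$, and Lemma \ref{trans} applies.
\end{pf}

For example, if $d=20$ the theorem gives $2^{70}$ simplices, whereas the bound (\ref{old}) with $c=(38/24)^{1/4}$ is less than $2^{65}$.

\subsection{The cube $Q_{m,q}$}
In the proof above each set $S_i$ uses two coordinates, and both of the corresponding digits are frozen in all earlier sets. To reach the constant $3/8$ we will freeze only one of them. The other will stay free. Its coordinate is made very large on its own set, so that its variation on the other sets does no harm. Two extra coordinates per group of sets act as switches.\\[2mm]
{\bf Notation.} Let $m\geq2$ and $q\geq1$, and put $k=mq$. We work in dimension $2k+2m$, with coordinates
\[ h_g,\quad r_g,\quad b_{g,l},\quad a_{g,l}\qquad(1\leq g\leq m,\ \ 1\leq l\leq q). \]
For each $g$, consider the set of coordinates
\[ Z_g=\{b_{g',l}\;|\; g'\neq g,\ 1\leq l\leq q\}\cup\{a_{g',l}\;|\; g'<g,\ 1\leq l\leq q\}. \]
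It has $n_g=q(m+g-2)<2k$ elements. List them as $z_0,\dots,z_{n_g-1}$, and let $R_g=\sum_s 2^sz_s$. We also need the constants
\[ B=2^{2k},\qquad \rho=4kB,\qquad \Gamma=2\rho^mB^2,\qquad M=k(\Gamma+1). \]

\begin{Def}{\rm The polytope $Q_{m,q}$ is given by the inequalities
\begin{equation}\label{Q}
0\leq h_g\leq1,\qquad 0\leq b_{g,l}\leq1+Mh_g,\qquad 0\leq r_g\leq1+R_g,\qquad 0\leq a_{g,l}\leq1+r_g.
\end{equation}}
\end{Def}
Order the coordinates as follows: first all $h_g$, then all $b_{g,l}$, and then
\[ r_1,\ a_{1,1},\dots,a_{1,q},\ \ r_2,\ a_{2,1},\dots,a_{2,q},\ \ \dots,\ \ r_m,\ a_{m,1},\dots,a_{m,q}. \]
Each upper bound in (\ref{Q}) involves only earlier coordinates and is at least $1$. Therefore $Q_{m,q}$ is a deformed cube. At a vertex, each coordinate equals its digit times its upper bound.

For a pair $\kappa=(g,l)$ write $g(\kappa)=g$. Let $S_\kappa$ be the set of vertices for which\\[2mm]
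$\bullet$ the digits of $h_g$, $r_g$, $b_{\kappa}$ and $a_{\kappa}$ are $1$;\\[2mm]
$\bullet$ the digits of the coordinates in $Z_g$ are arbitrary;\\[2mm]
$\bullet$ all other digits are $0$.\\[2mm]
These $k$ sets are disjoint, and $|S_\kappa|=2^{n_g}$.

\begin{Le}\label{values}{\sl Let $\kappa=(g,l)$. On the set $S_\kappa$ the following statements hold.\\[2mm]
{\rm (i)} $b_\kappa=M+1$, and $b_\lambda\in\{0,1\}$ for $\lambda\neq\kappa$.\\[2mm]
{\rm (ii)} $a_\lambda\in\{0,1\}$ if $g(\lambda)<g$, and $a_\lambda=0$ if $g(\lambda)\geq g$ and $\lambda\neq\kappa$.\\[2mm]
{\rm (iii)} $a_\kappa$ is injective, and its values are integers between $2$ and $B$.}
\end{Le}
\begin{pf}
On $S_\kappa$ we have $h_g=1$, and $h_{g'}=r_{g'}=0$ for $g'\neq g$. Hence $b_\kappa=M+1$, and each coordinate in $Z_g$ has upper bound $1$ and equals its digit. The remaining coordinates $a_\lambda$ and $b_\lambda$ with $\lambda\neq\kappa$ have digit $0$. This proves (i) and (ii).

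It follows that $R_g$ is the integer whose binary digits are the $n_g$ free digits of the vertex. Since $a_\kappa=1+r_g=2+R_g\leq 2^{n_g}+1\leq B$, we obtain (iii).
\end{pf}

\begin{Le}\label{expose}{\sl The function $\omega$ that equals $\rho^{g(\kappa)}a_\kappa^2$ on $S_\kappa$ exposes all transversals.}
\end{Le}
\begin{pf}
Choose $w_\kappa\in S_\kappa$ for each $\kappa$, and put $t_\kappa=a_\kappa(w_\kappa)$. We first use the coordinates $a_\lambda$ to single out $w_\kappa$ within $S_\kappa$. Let
\[ f_0=\sum_\lambda 2\rho^{g(\lambda)}t_\lambda\,a_\lambda. \]
Fix $\kappa$ and write $g=g(\kappa)$. By Lemma \ref{values}(ii), on $S_\kappa$ we have
\begin{equation}\label{square}
\omega-f_0=\rho^g(a_\kappa-t_\kappa)^2-\rho^gt_\kappa^2-E,\qquad\mbox{where}\quad E=\sum_{g(\lambda)<g}2\rho^{g(\lambda)}t_\lambda\,a_\lambda,
\end{equation}
and $0\leq E\leq 2kB\rho^{g-1}=\frac12\rho^g$. Put $\gamma_\kappa=(\omega-f_0)(w_\kappa)$. Then (\ref{square}) gives $|\gamma_\kappa|\leq\rho^m(B^2+\frac12)\leq\Gamma$. By Lemma \ref{values}(iii) it also gives
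\begin{equation}\label{gap}
(\omega-f_0)(v)-\gamma_\kappa\;\geq\;\rho^g-\tfrac12\rho^g\;\geq\;2\qquad\mbox{for all } v\in S_\kappa\setminus\{w_\kappa\}.
\end{equation}

Next we use the coordinates $b_\lambda$ to remove the values $\gamma_\kappa$. By Lemma \ref{values}(i), the $k\times k$ matrix $G$ with entries $G_{\kappa\lambda}=b_\lambda(w_\kappa)$ has diagonal entries $M+1$, and its other entries are $0$ or $1$. Hence, for every $\beta\in\RR^k$,
\[ \|G\beta\|_\infty\geq(M+2-k)\,\|\beta\|_\infty\geq k\Gamma\,\|\beta\|_\infty. \]
In particular $G$ is invertible, so the points $w_\kappa$ are linearly independent. Moreover, the solution of $G\beta=\gamma$ satisfies $\|\beta\|_\infty\leq1/k$.

With this $\beta$, let $f=f_0+\sum_\lambda\beta_\lambda b_\lambda$. Then $f(w_\kappa)=\omega(w_\kappa)$ for every $\kappa$. For $v\in S_\kappa\setminus\{w_\kappa\}$ we have
\[ (\omega-f)(v)=(\omega-f_0)(v)-\gamma_\kappa-\sum_\lambda\beta_\lambda\big(b_\lambda(v)-b_\lambda(w_\kappa)\big). \]
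By Lemma \ref{values}(i), the term with $\lambda=\kappa$ in the last sum is zero, and each other term is at most $1/k$ in absolute value. Together with (\ref{gap}) this yields $(\omega-f)(v)\geq1$.
\end{pf}

\begin{Th}\label{lower}{\sl Let $k=mq$ and $d\geq2k+2m$. Then the deformed cube $Q_{m,q}\times[0,1]^{d-2k-2m}$ has a regular triangulation of size at least $2^{\frac32k(k-q)-d}$. Consequently,
\[ \Td(d)\geq 2^{\frac38d^2-O(d^{3/2})}. \]}
\end{Th}
\begin{pf}
Place the sets $S_\kappa$ in the face on which the additional coordinates vanish. The binary logarithm of the number of transversals is
\[ q\sum_{g=1}^m n_g=q^2\sum_{g=1}^m(m+g-2)=\tfrac32\,q^2m(m-1)=\tfrac32\,k(k-q). \]
The first statement now follows from Lemmas \ref{trans} and \ref{expose}.

For large $d$, take $m=\lfloor\sqrt d\rfloor$ and $q=\lfloor d/(2m)\rfloor-1$. Then $d-2m<2k+2m\leq d$. Thus $k=d/2-O(\sqrt d)$ and $q=O(\sqrt d)$, which proves the second statement.
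\end{pf}

Together with Lemma \ref{ubt}, this completes the proof of (\ref{main1}).

\section{Optimality for deformed cubes}\label{s4}
Throughout this section, $\TT$ is an arbitrary triangulation of a deformed $d$-cube, not necessarily regular. We count its faces by revealing the digits of their vertices one position at a time. The count rests on two facts:\\[2mm]
$\bullet$ revealing one digit of each of $k$ vertices costs a factor $2^k$; see Section \ref{s41};\\[2mm]
$\bullet$ when fewer than $k$ positions remain hidden, one of the $k$ vertices can be dropped at a cost that is polynomial in $k$; see Section \ref{s42}.

\subsection{Patterns}\label{s41}
\begin{Def}{\rm For $0\leq j\leq d$, the $j$-pattern of a face of $\TT$ is the multiset of the words $(v_1,\dots,v_j)$, where $v$ runs over the vertices of the face. Let $F(j,k)$ be the largest number of faces of $\TT$ with $k$ vertices that share one $j$-pattern.}
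\end{Def}
The size of $\TT$ is $F(0,d+1)$. Since the $d$-pattern of a face determines that face, $F(d,k)\leq1$.

\begin{Le}\label{reveal}{\sl For $0\leq j<d$ we have $F(j,k)\leq2^kF(j+1,k)$.}
\end{Le}
\begin{pf}
The $(j+1)$-pattern of a face arises from its $j$-pattern by appending one digit to each of the $k$ words. This can be done in at most $2^k$ ways.
\end{pf}

\subsection{Dropping a vertex}\label{s42}
Write $f_i(\Delta)$ for the number of $i$-dimensional faces of a simplicial complex $\Delta$. The following inequality was conjectured by Gr\"unbaum, Kalai and Sarkaria. For $e=1$ it is the edge bound for planar graphs.

\begin{Th}[Adiprasito \cite{Adi}]\label{gks}{\sl Let $e\geq1$. If a simplicial complex $\Delta$ of dimension $e$ has a piecewise linear embedding into $\RR^{2e}$, then $f_e(\Delta)\leq(e+2)f_{e-1}(\Delta)$.\hfill$\Box$}
\end{Th}
The next lemma applies this to the faces with a given pattern. These faces lie in a subspace of small dimension, as in the Cayley trick \cite{HRS}.

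\begin{Le}\label{drop}{\sl Let $2\leq k\leq d+1$, and assume that $k>d-j$ or that $2(k-1)\geq d$. Then
\[ F(j,k)\leq k(k+1)\,F(j,k-1). \]}
\end{Le}
\begin{pf}
Let $\mu$ be the $j$-pattern of some face with $k$ vertices. Let $\Delta$ be the subcomplex of $\TT$ that consists of all faces with $j$-pattern $\mu$, together with their faces. It has dimension $k-1$, and $f_{k-1}(\Delta)$ is the number of faces with $j$-pattern $\mu$.

By Remark \ref{prefix}, the projection onto the first $j$ coordinates maps the vertices of $\Delta$ to at most $k$ points. Their affine hull has dimension at most $k-1$, so its preimage has dimension at most $k-1+d-j$. This preimage contains $\Delta$, and so does $\RR^d$. Under either assumption, $\Delta$ is therefore linearly embedded in an affine space of dimension at most $2(k-1)$. Theorem \ref{gks} gives
\[ f_{k-1}(\Delta)\leq(k+1)f_{k-2}(\Delta). \]
The $j$-pattern of a $(k-2)$-dimensional face of $\Delta$ arises from $\mu$ by deleting one word. There are at most $k$ such patterns, so $f_{k-2}(\Delta)\leq kF(j,k-1)$.
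\end{pf}

\subsection{The upper bound}
\begin{Th}\label{upper}{\sl Every triangulation of a deformed $d$-cube has size at most
\[ (d+1)!\,(d+2)!\;2^{\frac38(d+1)^2}. \]}
\end{Th}
\begin{pf}
Let $h=\lceil d/2\rceil$, and put $k_j=\min(h,d-j)$ for $0\leq j\leq d-1$. Then $k_0=h$ and $k_{d-1}=1$. Every $k>h$ satisfies $2(k-1)\geq d$, so Lemma \ref{drop} gives
\[ F(0,d+1)\leq F(0,k_0)\prod_{k=h+1}^{d+1}k(k+1). \]
Now let $0\leq j\leq d-2$. By Lemma \ref{reveal},
\[ F(j,k_j)\leq2^{k_j}F(j+1,k_j). \]
If $k_{j+1}\neq k_j$, then $k_j=d-j\geq2$ and $k_{j+1}=k_j-1$. In that case $k_j>d-(j+1)$, and Lemma \ref{drop} gives
\[ F(j+1,k_j)\leq k_j(k_j+1)\,F(j+1,k_{j+1}). \]
At the last position we have $F(d-1,1)\leq2F(d,1)\leq 2$.

When these inequalities are chained, Lemma \ref{drop} is used exactly once for each $k\in\{2,\dots,d+1\}$. Therefore
\[ F(0,d+1)\;\leq\;2^{k_0+\dots+k_{d-1}}\prod_{k=2}^{d+1}k(k+1)\;\leq\;2^{k_0+\dots+k_{d-1}}\,(d+1)!\,(d+2)!. \]
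It remains to compute
\[ k_0+\dots+k_{d-1}=\sum_{i=1}^d\min(h,i)=\tfrac12h(h+1)+h(d-h). \]
This equals $\frac38d^2+\frac14d$ for even $d$, and $\frac38(d+1)^2-\frac14(d+1)$ for odd $d$. In both cases it is at most $\frac38(d+1)^2$.
\end{pf}

Theorems \ref{lower} and \ref{upper} together give the constant for deformed cubes.

\begin{Co}{\sl We have $\log_2\Td(d)=\frac38d^2+O(d^{3/2})$.\hfill$\Box$}
\end{Co}

\begin{rem}{\rm The two bounds agree position by position. The proof of Theorem \ref{upper} allows the $i$-th digit from the end to vary freely in $\min(\lceil d/2\rceil,i)$ vertices of a face. In the cube of Theorem \ref{lower}, the digit of $a_{g,l}$ is free in $q(m-g)$ of the sets $S_\kappa$, which is its distance from the end up to $O(\sqrt d)$. The digit of $b_{g,l}$ is free in $k-q=d/2-O(\sqrt d)$ of the sets.}
\end{rem}

\begin{rem}{\rm Lemma \ref{drop} uses that the faces of a deformed cube obtained by fixing the first $j$ digits are all parallel, which is false for general combinatorial cubes. It also uses that the simplices form a complex, which is false for dissections. We do not know whether $\log_2T(d)$ and $\log_2D(d)$ are also asymptotic to $\frac38d^2$.}
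\end{rem}

\end{document}
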